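\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F_2}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Alg}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\HD}{\mathcal H}
\newcommand{\CFAm}{\mathit{CFA}^-}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfs}{\mathsf s}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\End}{End}

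\title[Weighted bordered modules for $(1,1)$-patterns]{Construction and uniqueness of weighted bordered Floer modules for $(1,1)$-patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sethi gave a combinatorial construction of the weighted $A_\infty$-module of the $(p,1)$-cable, and showed that the \emph{hat} module determines the associated type D module. We carry out the construction for every $(1,1)$-pattern, and prove that the resulting module is determined up to isomorphism by its unweighted $U=0$ reduction. For every $1$-bridge braid, and so for every $(p,q)$-cable, the \emph{hat} module already determines the weighted module up to isomorphism. For the Whitehead double it does not, even up to homotopy equivalence. The same methods compute $\CFAm$ of the complement of any L-space knot.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

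Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS04} and to Rasmussen \cite{Ras03}, assigns to a knot a chain complex over $\FF[U,V]$. The bordered theory of Lipshitz, Ozsv\'ath, and Thurston \cite{LOT18} computes the $V=0$ specialization for a satellite knot from a module for the pattern and a module for the companion. Levine \cite{Lev12} worked this out for Whitehead doubles, and Petkova \cite{Pet13} for $(p,1)$-cables.

To keep both variables, one has to count disks that cross the basepoint on the boundary. For this purpose Lipshitz, Ozsv\'ath, and Thurston introduced a weighted $A_\infty$-algebra $\Alg_-$ for the torus \cite{LOT21}, and a weighted module $\CFAm$ for each bordered manifold with torus boundary \cite{LOT23}. These modules have infinitely many operations, in arbitrarily high weight. One would like to describe the operations combinatorially, and to know how many of them are needed to recognize the module.

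Sethi \cite{Set25} took up both questions for a genus one diagram $\mathcal C_p$ of the $(p,1)$-cable. That paper describes $\CFAm(\mathcal C_p)$ by planar graphs and verifies the $A_\infty$ relations combinatorially. It also proves that all graded weighted extensions of $\CFAa(\mathcal C_p)$ give the same type D module, after one sets $U=V=1$ and tensors with the dualizing bimodule. Two expectations are left open there. One is that the construction should work for other $(1,1)$-patterns. The other is that the extensions should themselves be homotopy equivalent. We confirm both, the second with isomorphism in place of homotopy equivalence and for a larger class of patterns.

Section~\ref{sec:background} fixes conventions. In Section~\ref{sec:construction}, we attach a weighted module $M(\beta)$ to every periodic line $\beta$ embedded in the plane, and prove the $A_\infty$ relations by one argument that applies to all such lines (Theorem~\ref{thm:ainf}). This covers every $(1,1)$-pattern. For Heegaard diagrams the relations have an analytic proof in \cite{LOT23}. Our lines need not project to embedded curves in the torus, and both applications below use this freedom.

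Section~\ref{sec:algebra} contains the main results. For a reduced diagram of any $(1,1)$-pattern, a graded weighted module with the same unweighted $U=0$ reduction as $\CFAm$ is isomorphic to $\CFAm$ (Theorem~\ref{thm:rigid}). For a $1$-bridge braid, every graded weighted extension of the \emph{hat} module is isomorphic to $\CFAm$ (Theorem~\ref{thm:unique} and Corollary~\ref{cor:braid}). These are isomorphisms over $\FF[U,V]$, with neither variable specialized. They use neither the pairing theorem nor the conjectured invertibility of the dualizing bimodule.

In Section~\ref{sec:applications}, we show that the second result does not extend to all $(1,1)$-patterns: the \emph{hat} module of the Whitehead double has two inequivalent extensions (Theorem~\ref{thm:whitehead}). We do not classify the patterns for which the extension is unique. Finally, we identify $\CFAm$ with some $M(\beta)$ for a class of manifolds that includes the complements of L-space knots (Theorem~\ref{thm:manifolds}).

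Several of our tools come from earlier work on curves in surfaces. Hanselman, Rasmussen, and Watson describe \emph{hat} invariants by immersed curves. They use extended type D structures, which are matrix factorizations like those below, and prove that such extensions are unique when there is one basepoint and no weight \cite{HRW24}. They also ask when the \emph{hat} invariant determines the \emph{minus} one \cite[Section~8]{HRW22}. Our use of obstruction theory for modules parallels the proof in \cite{LOT21} that $\Alg_-$ is unique. Related deformations of gentle algebras and of their curves are studied by Bocklandt and van de Kreeke \cite{BK23,Kre23}. Satellites can also be approached without $\Alg_-$: see Chen and Hanselman \cite{CH23} for the $UV=0$ complex, Hanselman \cite{Han23} for curves that encode the full complex, and Chen, Zemke, and Zhou \cite{CZZ24} for L-space patterns.

\section{The weighted torus algebra and its modules}\label{sec:background}

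\subsection{The torus algebra}

The \emph{grid} $(\ZZ\times\RR)\cup(\RR\times\ZZ)$ divides the plane into squares, edges, and lattice points. Label the corners of each square $4,3,2,1$ counterclockwise, starting at the top left. The labels around a lattice point then increase clockwise, modulo $4$. Vertical edges carry the idempotent $\iota_0$, and horizontal edges carry $\iota_1$.

Let $B$ be the path algebra over $\FF$ with arrows $\rho_1,\rho_3\colon\iota_0\to\iota_1$ and $\rho_2,\rho_4\colon\iota_1\to\iota_0$, modulo the relations $\rho_{i+1}\rho_i=0$. A \emph{chord} is a nonempty product $a=\rho_i\rho_{i+1}\cdots\rho_{i+e}$. For a sequence of chords $\vec a$, write $|\vec a|$ for the total number of letters and $n_4(\vec a)$ for the number of letters $\rho_4$.

By a \emph{disk} we mean a map from the closed disk to $\RR^2$, up to reparametrization, which is an orientation-preserving immersion away from finitely many boundary points. Near each of those points it is modelled on a sector of some positive angle, possibly larger than $2\pi$. Suppose the boundary, traversed counterclockwise, runs along the grid through a lattice point. There the disk sweeps clockwise through some quadrants, whose labels spell a chord. We call such a boundary point a \emph{chord} of the disk. The \emph{weight} of a disk is the number of interior points that map to lattice points.

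An \emph{algebra disk} has its whole boundary on the grid, is immersed except at its chords, and has one boundary edge marked as the root. Its chords $a_1,\dots,a_n$ are read from the root. Passing to the dual graph identifies algebra disks, up to translation, with the centered tiling patterns of \cite[Section~3]{LOT21}.

The algebra $\Alg_-^{U,V}$ is $B[U,V]$ with strictly unital, $\FF[U,V]$-multilinear operations $\mu^r_n$, where $r$ denotes the weight. The operation $\mu_2^0$ is the product, and $\mu_0^1$ is the sum of the four chords of length four. All other operations count algebra disks. A disk with $N$ squares, weight $r$, and root of idempotent $\iota$ contributes
\begin{equation}\label{eq:mu}
\begin{aligned}
(UV)^N\iota&\quad\text{to }\mu_n^r(a_1,\dots,a_n),\\
(UV)^Nb&\quad\text{to }\mu_n^r(ba_1,\dots,a_n)\text{ for each chord $b$ with }ba_1\ne0,\\
(UV)^Nb&\quad\text{to }\mu_n^r(a_1,\dots,a_nb)\text{ for each chord $b$ with }a_nb\ne0.
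\end{aligned}
\end{equation}
These operations satisfy the weighted $A_\infty$ relations \cite[Section~3]{LOT21}. As in \cite{Set25}, we have replaced the single variable of $\Alg_-$ by $UV$.

\subsection{Weighted modules}

Our modules are strictly unital, and are finitely generated and free over $\FF[U,V]$. Operations and morphisms are $\FF[U,V]$-multilinear, and morphisms vanish on idempotent inputs. We record both as formal sums of \emph{terms}
\begin{equation}\label{eq:term}
U^kV^lt^r\,[x\mid a_1,\dots,a_n\mid y],\qquad n\ge0,
\end{equation}
where $x,y$ are generators and the $a_i$ are chords with matching idempotents. This term says that the weight $r$ map with inputs $x,a_1,\dots,a_n$ has $U^kV^ly$ in its output. A term is \emph{constant} if $k=l=r=n=0$. Terms multiply by concatenation, so we compose from left to right.

Let $d_\mu f$ be the sum of all ways to precompose $f$ with one algebra operation whose output is a multiple of a chord. Let $h$ be the sum of $(UV)^Nt^r[x\mid\vec a\mid x]$ over all generators $x$ and all algebra disks whose root has the idempotent of $x$. The $A_\infty$ relations for a module with operations $m$, and the differential of a morphism $f\colon M\to M'$, read
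\begin{equation}\label{eq:structure}
d_\mu m+mm=h,\qquad \partial f=d_\mu f+mf+fm'.
\end{equation}
The map $d_\mu$ is a derivation. The relations for the algebra give $d_\mu h=0$ and $d_\mu^2f=hf+fh$.

The \emph{hat module} $\widehat M$ keeps only the terms with $l=r=n_4(\vec a)=0$. It is an $A_\infty$-module over $\widehat\Alg[U]$, where $\widehat\Alg$ is the usual torus algebra, and we call $M$ an \emph{extension} of $\widehat M$. The \emph{unweighted $U=0$ reduction} keeps the terms with $k=r=0$. It is an $A_\infty$-module over $B[V]$.

\subsection{Gradings}

Give $\frac12\ZZ\times\ZZ^4$ the product
\[
(e;s)(e';s')=\Bigl(e+e'+\tfrac12\textstyle\sum_{i\in\ZZ/4}(s_is'_{i+1}-s_{i+1}s'_i);\ s+s'\Bigr).
\]
The group $G'$ of \cite{LOT21} is generated by $\lambda=(1;0)$ and the elements $\gr(\rho_i)=(-\frac12;\mathbf e_i)$. We work in $\widetilde G=G'\times\ZZ$, with
\[
\gr(U)=(0;0,0,0,0;1),\qquad \gr(V)=(-1;1,1,1,1;-1),\qquad \lambda_w=\lambda^2\gr(UV).
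\]
The elements $\lambda,\gr(U),\gr(V)$ generate a central subgroup $Z\cong\ZZ^3$. The grading of a chord is the product of the gradings of its letters. With $\sigma_i=\lambda\gr(\rho_i)$, we have
\begin{equation}\label{eq:faces}
\sigma_4\sigma_3\sigma_2\sigma_1=\lambda^2\gr(UV),\qquad \sigma_1\sigma_2\sigma_3\sigma_4=\lambda^2\lambda_w.
\end{equation}

The letter $\rho_i$ leads counterclockwise from one side of a square to the next, around corner $i$. Recording the change in the midpoint of the edge defines a homomorphism $\disp\colon\widetilde G\to\RR^2$, which vanishes on $Z$. All our grading sets have the form $\langle g\rangle\backslash\widetilde G$ with $\disp(g)\neq0$, so $Z$ acts freely on them. The term \eqref{eq:term} has \emph{bidegree} $(j,A)$ if
\begin{equation}\label{eq:bidegree}
\gr(y)\gr(U^kV^l)=\gr(x)\gr(a_1)\cdots\gr(a_n)\,\lambda^{n+j}\lambda_w^r\gr(U)^A.
\end{equation}
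A term has at most one bidegree, and bidegrees add under concatenation. Multiplication by $U$ and by $Vt$ changes the bidegree by $(0,1)$ and $(-2,-1)$ respectively, and $d_\mu$ changes it by $(-1,0)$. A module is \emph{graded} if $m$ has bidegree $(-1,0)$. Isomorphisms and homotopy equivalences have bidegree $(0,0)$ unless we say otherwise.

We will need the following standard facts.

\begin{lemma}\label{lem:standard}
Let $M$ be a graded module.
\begin{enumerate}[label=(\alph*)]
\item Let $f$ be a sum of terms of bidegree $(0,0)$, from the generators of $M$ to another set of graded generators, whose constant part is invertible. Then $f$ is invertible, and there is a unique module structure on the target with $\partial f=0$.
\item $M$ is homotopy equivalent to a graded module whose operations have no constant terms.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The inverse is a geometric series, which converges in the filtration by $k+l+r+n$. Its coefficients are polynomials, since the bidegree and the other entries of a term determine $k$ and $l$. The structure must be $m'=f^{-1}(d_\mu f+mf)$. It satisfies \eqref{eq:structure} because $d_\mu^2f=hf+fh$.

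(b) Suppose that $m$ has a constant term from $x$ to $y$. The grading gives $x\ne y$. Use (a) to change basis, replacing $y$ by the row of $m$ that starts at $x$. That row is now the single term $[x\mid\ \mid y]$, and \eqref{eq:structure} shows that all terms starting at $y$ end at $x$. So $x$ and $y$ span a submodule, which is contracted by $[y\mid\ \mid x]$. Pass to the quotient and repeat.
\end{proof}

\section{Description of \texorpdfstring{$\CFAm$}{CFA minus} with periodic lines}\label{sec:construction}

\subsection{Periodic lines}

\begin{definition}
A \emph{periodic line} is a smooth, properly embedded line $\beta\subset\RR^2$, invariant under translation by a chosen nonzero $v\in\ZZ^2$, which misses the lattice points and meets the grid orthogonally. It comes with basepoints $z$ and $w$ in each square, placed $\ZZ^2$-periodically and off $\beta$. We require that $\beta$ miss the segment from each $z$ to corner $4$ of its square. The \emph{generators} of $\beta$ are its intersections with the grid, modulo $v$.
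\end{definition}

A doubly-pointed genus one bordered Heegaard diagram gives a periodic line: collapse the boundary to a point and take one lift of the $\beta$-circle. A $(1,1)$-pattern is a pattern that has such a diagram.

The grid cuts $\beta$ into \emph{arcs}. Order the boundary of each square counterclockwise from corner $4$. An oriented arc is \emph{ascending} if it runs from its smaller endpoint to its larger one, and \emph{descending} otherwise. An arc divides its square in two, and the part without $z$ is its \emph{inner side}. The arc is \emph{separating} if its inner side contains $w$.

\begin{definition}
The line $\beta$ is \emph{reduced} if every arc with both ends on one edge is separating. It is \emph{coherent} if, once $\beta$ is oriented, the separating arcs in any given square are all ascending or all descending.
\end{definition}

The diagram $\mathcal C_p$ of \cite{Set25} is reduced and coherent. In the notation used there, its separating arcs are the $p$ ascending arcs along the path $x,b_{p-1},\dots,b_1,c_1$. More generally, recall that a \emph{$1$-bridge braid} is a knot in the solid torus made of an arc $\gamma$ on the boundary, transverse to the meridians, and an arc in a meridian disk. Every $(p,q)$-cable pattern is a $1$-bridge braid.

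\begin{lemma}\label{lem:diagrams}
Every $(1,1)$-pattern has a reduced diagram. Every $1$-bridge braid, with any parametrization of the boundary, has a reduced coherent diagram.
\end{lemma}
\begin{proof}
If a diagram is not reduced, it has an innermost bigon without basepoints. Pushing $\beta$ across this bigon removes two generators, so we reach a reduced diagram after finitely many steps.

For a $1$-bridge braid, let $z,w$ be the ends of $\gamma$ and let $\beta$ be a meridian. Orient them so that all their intersections are positive. An isotopy of the torus shrinks $\gamma$ into the corner $4$ of the square, and carries $\beta$ to the $\beta$-circle of a diagram for the pattern. The intersection number of an arc with $\gamma$ is zero if the arc is not separating. Otherwise it is $\pm1$, and the sign records whether the arc ascends. All these numbers are nonnegative, which gives coherence. Removing a bigon replaces three consecutive arcs by one and adds their numbers, so they stay nonnegative.
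\end{proof}

\subsection{The operations}

\begin{definition}
Let $x,y$ be points where $\beta$ meets the grid. A \emph{module disk} from $x$ to $y$ is a disk whose boundary runs along the grid from $x$ to $y$ (the \emph{$\alpha$-boundary}), and then along $\beta$ from $y$ to $x$ (the \emph{$\beta$-boundary}). It has angle $\pi/2$ at the two \emph{corners} $x$ and $y$, and is immersed except at its corners and chords.

The module $M(\beta)$ is freely generated by the generators of $\beta$. Its operations are the sum, over module disks $u$ modulo $v$, of
\[
U^{n_w(u)}V^{n_z(u)}t^{r(u)}\,[x\mid\vec a(u)\mid y].
\]
Here $n_w$ and $n_z$ count preimages of basepoints, $r$ is the weight, and $\vec a$ is the sequence of chords.
\end{definition}

For instance, a vertical line with $w$ next to $z$ represents the solid torus. The two halves of a square give $m_3^0(x,\rho_2,\rho_1)=x$ and $m_3^0(x,\rho_4,\rho_3)=UVx$. For a genus one diagram $\HD$, module disks are the immersions encoded by the module tiling patterns of \cite[Section~3.1]{Set25}. Following that paper, we then write $\CFAm(\HD)=M(\beta)$.

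Each operation is a finite sum. Indeed, $x$ and $\vec a$ determine the edge on which $y$ lies, leaving finitely many choices of $y$. Each choice determines the boundary of $u$, and hence its multiplicity on each component of the complement of $\beta$ and the grid. There are finitely many ways to glue a disk from these pieces.

\subsection{The \texorpdfstring{$A_\infty$}{A infinity} relations}

We pair the terms of the relations by moving a slit, a familiar device in combinatorial Floer theory \cite{dSRS14}. The five kinds of terms below correspond to the codimension one degenerations of \cite{LOT23}. Cuts at obtuse corners also appear in several of the cases treated in \cite{Set25}.

\begin{theorem}\label{thm:ainf}
For every periodic line $\beta$, the operations on $M(\beta)$ satisfy the weighted $A_\infty$ relations over $\Alg_-^{U,V}$. In particular, this holds for $\CFAm(\HD)$ for every genus one diagram $\HD$ of every $(1,1)$-pattern.
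\end{theorem}

\begin{proof}
Relations with an idempotent input follow from strict unitality. Fix a point $x$ of $\beta$ on the grid, chords $a_1,\dots,a_n$, a weight $r$, and an output $U^kV^ly$. By \eqref{eq:mu}, the contributions to the corresponding coefficient of \eqref{eq:structure} are the following configurations.
\begin{enumerate}[label=(T-\arabic*)]
\item\label{t1} A module disk from $x$ to some $q$, and a module disk from $q$ to $y$.
\item\label{t2} A module disk with one chord factored as $a_ia_{i+1}$.
\item\label{t3} A module disk of weight $r-1$ with an extra, marked chord of length four.
\item\label{t4} A module disk with a marked chord $b$, and an algebra disk. Either the first chord $a'$ of the algebra disk has $ba'=a_i$, or its last chord $a'$ has $a'b=a_i$.
\item\label{t5} An algebra disk, placed so that its root contains $x$. In this case $y=x$.
\end{enumerate}
We show that the number of configurations is even.

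We use two auxiliary kinds of disks from $x$ to $y$, both with chords $a_1,\dots,a_n$, weight $r$, and multiplicities $k,l$. An \emph{obtuse disk} is like a module disk, except that one corner has angle $3\pi/2$. A \emph{slit disk} is like a module disk, except that its boundary doubles back at one further point, the \emph{tip}. The tip has angle $2\pi$ and does not map to a lattice point. There are finitely many obtuse disks, by the argument given for module disks.

The tip can be moved in two directions. We retract it by gluing together the two sides of the slit, and we advance it by cutting further along the grid or along $\beta$. So every slit disk lies in a unique maximal one-parameter family. We now list the ends of these families.

\emph{Retracting a tip on the grid.} The two sides of the slit run along the same edge until one of them reaches a chord or a corner. If neither reaches a corner first, they reach chords together. These chords merge, giving \ref{t2}. If just one side reaches a corner, we obtain an obtuse disk. The two sides cannot reach corners together, since the $\beta$-boundary would then be an immersed closed path in a line.

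\emph{Advancing a tip on the grid.} The cut follows an edge until it meets a lattice point or the boundary of the disk. It cannot meet a corner, or a point of the $\alpha$-boundary other than a chord, since no interior branch of the preimage of the grid arrives at such a point. If it meets the $\beta$-boundary, the disk falls into two module disks, giving \ref{t1}. If it meets an interior lattice point, that point becomes a chord of length four, giving \ref{t3}. If it meets a chord $a_i$, it factors $a_i$ into two chords and divides the disk in two. The piece with the $\beta$-boundary is a module disk. The other piece is an algebra disk, rooted at the edge of the slit. This gives \ref{t4}.

\emph{Retracting a tip on $\beta$.} The two sides run along $\beta$ in the same direction, towards $x$ and $y$. If one corner is reached first, we obtain an obtuse disk. If both are reached together, the $\beta$-boundary disappears, giving \ref{t5}.

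\emph{Advancing a tip on $\beta$.} The cut reaches the boundary, since $\beta$ is proper and the disk is compact. As $\beta$ is embedded and misses the lattice points, the cut ends on the $\alpha$-boundary, away from the chords and corners. This gives \ref{t1}.

Conversely, each configuration is exactly one end of exactly one family. In \ref{t1}, the two disks occupy adjacent quadrants at $q$, because $q$ is the final corner of one and the initial corner of the other. These quadrants share exactly one ray, and we glue along a short segment of it. In \ref{t2}, we cut along the edge between the two factors. In \ref{t3}, we glue short segments of the two edges at the marked chord. In \ref{t4}, we translate the algebra disk so that $a'$ and $b$ lie at the same lattice point, and glue along a short segment of the edge between them. In \ref{t5}, we cut along $\beta$ from $x$.

An obtuse disk is exactly two ends. Its obtuse corner has two interior rays, one on the grid and one on $\beta$, and we can cut along either.

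The families are therefore the edges of a finite graph, in which configurations have valence one and obtuse disks have valence two. Such a graph has an even number of vertices of valence one.
\end{proof}

\section{Rigidity and uniqueness of \texorpdfstring{$\CFAm$}{CFA minus}}\label{sec:algebra}

We first translate the gradings into the geometry of the plane. We then reduce the morphism complex to a complex of matrices, and compute its homology. The two uniqueness theorems follow from this computation.

\subsection{Gradings}\label{sec:gr}

Choose a point $x_0$ of $\beta$ on the grid, and set $\gr(x_0)=1$. Suppose an arc ascends from $x$ to $y$, and its inner side has corners $i_1,\dots,i_n$ in counterclockwise order. We require
\begin{equation}\label{eq:arc}
\gr(y)=\gr(x)\,\sigma_{i_1}\cdots\sigma_{i_n}\lambda^{-1}\gr(U)^{-\epsilon},
\end{equation}
where $\epsilon=1$ if the arc is separating and $\epsilon=0$ otherwise. This rule is forced, because the inner side is a module disk. It assigns an element of $\widetilde G$ to each point of $\beta$ on the grid. We have $\gr(x+v)=g\gr(x)$, where $g=\gr(x_0+v)$ and $\disp(g)=v$. So the generators are graded by $\langle g\rangle\backslash\widetilde G$. A \emph{graded module on $\beta$} will mean any graded weighted module with these graded generators.

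\begin{remark}\label{rmk:grading}
For a rational homology solid torus, bordered Floer theory grades by cosets of a cyclic group. Its generator $g_0$ is the grading of a periodic domain, and $\disp(g_0)\in\ZZ^2$. Suppose the generators of $\beta$ carry such a grading, that \eqref{eq:arc} holds for it, and that $v$ is primitive. Taking $x_0$ as the base generator, we find $g\in\langle g_0\rangle$, and primitivity gives $g=g_0^{\pm1}$. So the two gradings agree. This applies in particular to genus one diagrams.
\end{remark}

Call the term \eqref{eq:term} \emph{balanced} if $l=r+n_4(\vec a)$ and if $x,y$ have lifts to $\beta$ such that the letters of $\vec a$ lead from the edge of $x$ to the edge of $y$. The pair of lifts is then unique modulo $v$.

\begin{lemma}\label{lem:grading}
\begin{enumerate}[label=(\alph*)]
\item A term has a bidegree if and only if it is balanced.
\item If a balanced term has bidegree $(j,A)$ and all its chords have length one, then $j$ has the parity of the number of arcs of $\beta$ between the lifts of $x$ and $y$.
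\item The module $M(\beta)$ is graded.
\end{enumerate}
\end{lemma}
\begin{proof}
If \eqref{eq:bidegree} holds in the grading set, it holds in $\widetilde G$ for suitable lifts. Apply $\disp$, and apply the coordinate $s_4$, which vanishes on every $\gr(x)$. This shows that the term is balanced.

Now take a balanced term. Let $\Gamma$ be the grid with each lattice point replaced by a small circle. Label the clockwise quarter circle in corner $i$ by $\sigma_i$. Form a loop $L$ in $\Gamma$ by following $\vec a$ from $x$ to $y$, and returning along $\beta$ with each arc pushed across its inner side. Let $s$ be the number of arcs on the return path, and $c$ the number of separating ones, both counted with sign $+$ for ascending and $-$ for descending. Let $N$ and $P$ be the sums of the winding numbers of $L$ around the squares and around the lattice points.

The loop $L$ is a product of conjugates of boundaries of faces of $\Gamma$. By \eqref{eq:faces}, the product of its labels is $(\lambda^2\gr(UV))^N(\lambda^2\lambda_w)^{-P}$. Also, each of the four labels occurs $N-P$ times, counted with sign. The return path avoids corner $4$, so $N-P=n_4(\vec a)$. Using \eqref{eq:arc} along the return path, we get
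\[
\gr(x)\gr(a_1)\cdots\gr(a_n)\lambda^n\lambda_w^P=\gr(y)\gr(U)^{N-c}\gr(V)^N\lambda^I,
\]
where $I=n-|\vec a|+2n_4(\vec a)-s$. Since $l-N=r-P$, the term has bidegree
\[
j=-I-2(r-P),\qquad A=k-(N-c)-(r-P).
\]
This proves (a) and (b).

For a module disk, winding numbers give $r=P$, $l=N$, and $k=N-c$. So its term is balanced, and it remains to show that $I=1$. An ascending arc whose inner side has $i$ corners turns through $i\pi/2-\pi$. Let $J$ be the signed number of quarter circles on the return path. The Gauss--Bonnet formula for the disk gives
\[
2\pi=\pi+\bigl(n\pi-|\vec a|\tfrac\pi2\bigr)+\bigl(J\tfrac\pi2-s\pi\bigr).
\]
Counting all labels of $L$ gives $|\vec a|+J=4n_4(\vec a)$. Together these say that $I=1$.
\end{proof}

\subsection{Matrix factorizations}

For a square $Q$, let $Y_Q$ be the vector space with basis $\beta\cap\partial Q$. Put
\[
\cM=\bigoplus_{Q\bmod v}\End(Y_Q)[[W]].
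\]
Matrices act on the right, and $E_{xy}$ sends $x$ to $y$.

Call a balanced term \emph{short} if $r=0$ and $\vec a=(\rho_i,\rho_{i-1},\dots,\rho_{i-n+1})$. If $n\ge1$, these letters run counterclockwise around a single square, passing corner $4$ exactly $l$ times. We let $\pi$ send the term to $U^kW^lE_{xy}$ in that square. If $n=0$, we let $\pi$ send it to the sum of the matrices $U^kE_{xy}$ in the two squares adjacent to the edge of $x$ and $y$. On all other balanced terms, $\pi$ is zero.

The map $\pi$ is multiplicative, since the concatenation of two nonempty short sequences is short exactly when they run around the same square. Let $\cE\subset\cM$ be the image of the sums of terms with $k=0$, and let $\cR\subset\cE$ be the ideal coming from those with $n\ge1$. Note that $W\cM\subset\cR$. The bigrading extends to $\cM[[U]]$, with $W$ in bidegree $(-2,-1)$.

We have $\pi d_\mu=0$. Indeed, a weight zero operation with a chord as output either has an input of length at least two, or multiplies some $\rho_i$ by $\rho_{i+1}$. Moreover $\pi(h)=UW$, because an algebra disk of weight zero with all chords of length one has no interior edge, and so is a single square. Hence, for any graded module on $\beta$, the matrix $D=\pi(m)$ satisfies
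\begin{equation}\label{eq:mf}
D^2=UW.
\end{equation}
We write $D=D_0+UD_1+\cdots$ with $D_i\in\cE$.

The next lemma is a form of the Koszul self-duality of $B$. Define the \emph{order} of a term to be $k+r$. Let $C(M,M')$ be the complex of sums of balanced terms, modulo those of positive order.

\begin{lemma}\label{lem:koszul}
Let $M,M'$ be graded modules on $\beta$ whose operations have no constant terms. In each bidegree, $\pi$ induces surjective chain maps with acyclic kernel
\begin{enumerate}[label=(\alph*)]
\item from $C(M,M')$ to $\cE$, with differential $f\mapsto D_0f+fD_0'$;
\item from the morphisms $\widehat M\to\widehat M'$ to $(\cE/W\cM)[[U]]$, with differential $f\mapsto Df+fD'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Only acyclicity remains to be checked. In both cases the kernel consists of the sums of terms that are not short, and the only algebra operation that survives is $\mu_2^0$. Filter by $k+|\vec a|$. This filtration is complete, and the associated graded differential splits one chord in two.

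Fix $x$, $y$, $k$, and the word obtained by writing out the letters of $\vec a$. Adjacent letters $\rho_i,\rho_{i-1}$ must lie in different chords. Adjacent letters $\rho_i,\rho_{i+1}$ may or may not. If there are $e$ pairs of the second kind, the terms with this word span the $e$-th tensor power of the acyclic complex $\FF\to\FF$. The kernel is made of exactly the words with $e\ge1$.
\end{proof}

\begin{lemma}\label{lem:D0}
Let $\beta$ be reduced. For $M(\beta)$, the matrix $D_0$ has one entry for each arc. If the arc has endpoints $x<y$, the entry is $WE_{yx}$ when the arc is separating, and $E_{xy}$ when it is not. In particular, $M(\beta)$ has no constant terms.
\end{lemma}
\begin{proof}
Let $u$ be a module disk whose term is short, with $n_w(u)=0$. In the interior of $u$, the preimage of the grid consists of disjoint segments with both ends on the $\beta$-boundary. Suppose there is such a segment. One that is outermost, as seen from the $\alpha$-boundary, cuts off the inner side of an arc with both ends on one edge. This side contains $w$, a contradiction. So $u$ lies in one square, and is the side of an arc that does not contain $w$. Conversely, each such side is a module disk.
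\end{proof}

\subsection{The endomorphism complex}

The next lemma reflects the fact that the Floer homology of an embedded circle with itself has rank two. Its proof follows parallel strands until they diverge, as is usual for curves over gentle algebras; compare \cite{HKK17,HRW24}.

\begin{lemma}\label{lem:end}
Let $\beta$ be reduced, and let $D_0$ be as in Lemma~\ref{lem:D0}. The homology of $\cE$ under $f\mapsto D_0f+fD_0$ is two-dimensional, with generators in bidegrees $(0,0)$ and $(-1,0)$.
\end{lemma}
\begin{proof}
We use the exact sequence $0\to\cR\to\cE\to\cE/\cR\to0$. The quotient has zero differential. It has a basis of ordered pairs $(x,y)$ of points of $\beta$ on a common edge, modulo $v$.

\emph{The homology of $\cR$.} The boundary of the universal cover of $Q\setminus\{w\}$ is a line, oriented counterclockwise. Number the lifts of the sides of $Q$ by consecutive integers, and write $\bar p$ for the number of the side containing a point $p$. We denote a lift of an arc by its interval of endpoints $[p,q]$, with $p<q$. Since $\beta$ is reduced, $\bar p<\bar q$. Since $\beta$ is embedded, any two of these intervals are equal, nested, or disjoint.

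The monomials of $\cR$ are the pairs $(p,p')$ of lifted endpoints with $\bar p<\bar p'$, up to deck transformations. In this notation $D_0$ is the sum of the pairs $(p,q)$ given by the arcs. So $\cR$ is a product of complexes, one for each pair of lifted arcs $[p,q]$, $[p',q']$ up to deck transformations. This complex is spanned by those of the four symbols below that lie in $\cR$, with differential
\begin{equation}\label{eq:square}
(q,p')\mapsto(p,p')+(q,q'),\qquad (p,p')\mapsto(p,q'),\qquad (q,q')\mapsto(p,q').
\end{equation}
It is acyclic except in two cases, in each of which its homology has rank one.
\begin{enumerate}[label=(\Roman*)]
\item All symbols but $(q,p')$ are present. The intervals are then not nested, so they are disjoint and $\bar q=\bar p'$. The class is $(p,p')+(q,q')$.
\item Only $(p,q')$ is present, so $\bar p'\le\bar p<\bar q'\le\bar q$. As the intervals cannot interleave, $\bar p=\bar p'$ or $\bar q=\bar q'$. If both hold, we call the arcs \emph{parallel}.
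\end{enumerate}

\emph{The connecting map.} A pair $(x,y)$ in $\cE/\cR$ has two \emph{halves}, one in each adjacent square. Lift a half so that both points lie on one side. It is then one of the four symbols for a pair of lifted arcs, and its image is given by \eqref{eq:square}:
\begin{itemize}
\item a half $(q,p')$ hits the class of type (I);
\item a half $(p,q')$ maps to zero;
\item a half $(p,p')$ hits a class of type (II) if $\bar q'\le\bar q$, and a boundary otherwise;
\item a half $(q,q')$ hits a class of type (II) if $\bar p'\le\bar p$, and a boundary otherwise.
\end{itemize}
Thus the class of a parallel pair is hit by exactly two halves, one at each end of the pair. Every other class is hit by exactly one half. In the first two cases above the intervals are disjoint, and in the last two they are nested or equal. It follows that a half $(x,y)$ whose arcs are not parallel hits a class if and only if $x<y$ on the boundary of its square.

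Form a graph whose vertices are the pairs $(x,y)$ and whose edges are the parallel pairs of arcs. Each vertex has valence at most two, and the connecting map is a direct sum over the components.

The pairs $(x,x)$ form a cycle, a copy of $\beta/v$. On this component, the kernel of the connecting map is spanned by the identity, and the cokernel by any one entry of $D_0$. These have the stated bidegrees.

No other component is a cycle. To see this, list the points of $\beta$ on the grid in order as $x_i$, $i\in\ZZ$. A cycle through $(x_i,x_j)$ with $i\ne j$ would lift to pairs $(x_{i+e},x_{j+e})$ for all $e\in\ZZ$, or to pairs $(x_{i+e},x_{j-e})$ for all $e\in\ZZ$, each pair on a common edge. In the first case, the infinitely many points $x_0,x_{j-i},x_{2(j-i)},\dots$ lie on one edge. In the second, two points stay on a common edge while moving off in the directions $v$ and $-v$. Both are impossible.

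So each other component is a path, say with $e$ vertices and $2e$ halves. Along the path, the halves alternate between $x<y$ and $x>y$. Indeed, adjacent squares order their common edge oppositely, and nested intervals have $p<p'$ exactly when $q>q'$. Hence exactly one of the two halves at the ends of the path hits a class. The $e$ vertices therefore map to $e$ classes by a unitriangular matrix, and contribute no homology.
\end{proof}

\subsection{Rigidity}

\begin{theorem}\label{thm:rigid}
Let $\beta$ be a reduced periodic line, and let $M'$ be a graded module on $\beta$. Write $D$ and $D'$ for the matrices of $M(\beta)$ and $M'$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M'$ is isomorphic to $M(\beta)$ as a graded weighted module over $\Alg_-^{U,V}$.
\item The unweighted $U=0$ reductions of $M'$ and $M(\beta)$ are isomorphic.
\item There is a unit $\phi\in\cE$ of bidegree $(0,0)$ with $D_0\phi=\phi D_0'$.
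\end{enumerate}
In particular, this applies to $\CFAm(\HD)$ for a reduced diagram $\HD$ of any $(1,1)$-pattern.
\end{theorem}
\begin{proof}
Reducing an isomorphism and then applying $\pi$ gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii).

Assume (iii). Then $D_0'\in\cR$, so $M'$ has no constant terms. Right multiplication by $\phi$ identifies the complex of Lemma~\ref{lem:end} with the target in Lemma~\ref{lem:koszul}(a). Hence the homology of $C=C(M(\beta),M')$ lies in bidegrees $(0,0)$ and $(-1,0)$. Also, $\phi$ lifts to a cycle $f$ in $C$ of bidegree $(0,0)$. Regard $f$ as a morphism of weighted modules. All terms of $\partial f$ have positive order.

Suppose inductively that all terms of $\partial f$ have order at least $N\ge1$. The part of order $N$ can be written uniquely as
\[
\sum_{k+r=N}U^k(Vt)^r\,c_{k,r},\qquad c_{k,r}\in C.
\]
Since $\partial^2f=0$, each $c_{k,r}$ is a cycle. Since $\partial f$ has bidegree $(-1,0)$, the bidegree of $c_{k,r}$ is $(2r-1,\,r-k)$. For $(k,r)\neq(0,0)$ this is neither $(0,0)$ nor $(-1,0)$. So $c_{k,r}$ is the boundary of a homogeneous $b_{k,r}\in C$. Adding $\sum U^k(Vt)^rb_{k,r}$ to $f$ raises the order of $\partial f$.

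These corrections converge to a morphism of bidegree $(0,0)$ with $\partial f=0$. Its constant part is that of $\phi$, so it is an isomorphism by Lemma~\ref{lem:standard}(a).
\end{proof}

\subsection{Uniqueness}

The \emph{hat} module determines $D$ modulo $W$, whereas Theorem~\ref{thm:rigid} asks for $D$ modulo $U$. Coherence lets us pass from one to the other using \eqref{eq:mf}. The entries of $D$ modulo $W$ are the weight zero operations on the seven input sequences
\begin{equation}\label{eq:seven}
(\,),\quad(\rho_1),\quad(\rho_2),\quad(\rho_3),\quad(\rho_2,\rho_1),\quad(\rho_3,\rho_2),\quad(\rho_3,\rho_2,\rho_1).
\end{equation}

\begin{theorem}\label{thm:unique}
Let $\beta$ be reduced and coherent. Let $M'$ be a graded module on $\beta$ whose weight zero operations on the sequences \eqref{eq:seven} agree with those of $M(\beta)$. Then $M'$ is isomorphic to $M(\beta)$.
\end{theorem}
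\begin{proof}
By hypothesis $D\equiv D'$ modulo $W$. Up to terms of degree at least two in $U$ and $W$, write
\[
D=\sfd+U\sfs+W\sfe+\cdots,\qquad D'=\sfd+U\sfs+W\sfe'+\cdots.
\]
Fix a square $Q$. By \eqref{eq:mf}, $\sfd$ is a differential on $Y_Q$, and $\sfs,\sfe,\sfe'$ are chain maps. On the homology $H$ of $(Y_Q,\sfd)$, the quadratic part of \eqref{eq:mf} gives
\[
\sfs^2=(\sfe')^2=0,\qquad \sfs\sfe+\sfe\sfs=\sfs\sfe'+\sfe'\sfs=1.
\]

We claim that $\sfe=\sfe'$ on $H$. By Lemma~\ref{lem:D0}, $H=H^-\oplus H^+$, where $H^-$ and $H^+$ are spanned by the smaller and the larger endpoints of the separating arcs in $Q$. The map $\sfe$ kills $H^-$ and takes $H^+$ isomorphically to $H^-$.

Color the squares as a checkerboard. Consecutive arcs have opposite colors. So two points of $\beta\cap\partial Q$ are an odd number of arcs apart exactly when $\beta$ enters $Q$ at one and leaves at the other. The maps $\sfs$ and $\sfe'$ have odd $j$, so by Lemma~\ref{lem:grading}(b) they exchange entrances and exits. By coherence, they exchange $H^-$ and $H^+$.

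For $\xi\in H^-$ we have $\xi=\xi\sfs\sfe$. So $\sfs\colon H^-\to H^+$ is inverse to $\sfe$, and $\sfs^2=0$ shows that $\sfs$ kills $H^+$. Then $\xi\sfe'\sfs=0$, so $\xi=\xi\sfs\sfe'$. Thus $\sfe'=\sfe$ on $H^+$. Finally, $(\sfe')^2=0$ shows that $\sfe'$ kills $H^-$. This proves the claim.

Since we work over a field, $\sfe+\sfe'=\sfd\eta+\eta\sfd$ for some $\eta\in\bigoplus\End(Y_Q)$. We may take $W\eta$ to have bidegree $(0,0)$. Then $1+W\eta$ is a unit of $\cE$, and
\[
D_0''=(1+W\eta)^{-1}D_0'(1+W\eta)
\]
agrees with $D_0$ modulo $W^2$. Put $\Delta=D_0+D_0''\in W^2\cM$. Both $D_0$ and $D_0''$ square to zero, so $D_0\Delta=\Delta D_0''$. The coefficient of $U$ in \eqref{eq:mf} is the usual null-homotopy $D_0D_1+D_1D_0=W$. Set
\[
\phi=1+W^{-1}D_1\Delta\ \in\ 1+W\cM.
\]
This is a unit of $\cE$. It has bidegree $(0,0)$, since $UD_1\Delta$ and $UW$ both have bidegree $(-2,0)$. Moreover,
\[
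D_0\phi+\phi D_0''=\Delta+W^{-1}(D_0D_1+D_1D_0)\Delta=0.
\]
So $D_0$ is conjugate to $D_0'$, and Theorem~\ref{thm:rigid} applies.
\end{proof}

Together with Lemma~\ref{lem:diagrams}, this gives the result for patterns.

\begin{corollary}\label{cor:braid}
Every $1$-bridge braid has a reduced coherent diagram. For any such diagram $\HD$, every graded weighted extension of $\CFAa(\HD)$ is isomorphic to $\CFAm(\HD)$ over $\Alg_-^{U,V}$. This includes all $(p,q)$-cables, and in particular the diagrams $\mathcal C_p$.\qed
\end{corollary}

There is also a version in which the generators are not prescribed.

\begin{corollary}\label{cor:homotopy}
Let $\beta$ be reduced and coherent. Let $\widehat N$ be a graded $A_\infty$-module over $\widehat\Alg[U]$ on the generators of $\beta$, which agrees with $M(\beta)$ on the sequences \eqref{eq:seven}. Then any graded weighted module $M'$ with $\widehat M'\simeq\widehat N$ is homotopy equivalent to $M(\beta)$.
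\end{corollary}
\begin{proof}
By Lemma~\ref{lem:standard}(b), we may assume that $M'$ has no constant terms. Neither has $\widehat N$, so a homotopy equivalence $f\colon\widehat M'\to\widehat N$ has invertible constant part. Regard $f$ as a sum of terms and apply Lemma~\ref{lem:standard}(a). We obtain a module on $\beta$ that is isomorphic to $M'$ and extends $\widehat N$. Now apply Theorem~\ref{thm:unique}.
\end{proof}

\section{The Whitehead double and knot complements}\label{sec:applications}

\subsection{The Whitehead double}

The diagram of the Whitehead double drawn in \cite[Section~3.3]{Set25}, with $w$ in its bigon, lifts to the following line $\beta$. It has period $(1,0)$ and occupies two adjacent rows of squares. Each vertical edge of the lower row carries $x_1$ above $x_2$. Each vertical edge of the upper row carries $x_3$. Each edge between the rows carries $y_1,y_2,y_3,y_4$ from left to right.
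\begin{itemize}
\item In a lower square, arcs join $x_1$ and $x_2$ on the left to $y_1$ and $y_2$, and join $x_1$ and $x_2$ on the right to $y_4$ and $y_3$, respectively. The point $w$ lies in the region along the bottom edge.
\item In an upper square, arcs join $x_3$ on the left to $y_3$, join $x_3$ on the right to $y_4$, and join $y_1$ to $y_2$. The point $w$ lies under the last of these.
\end{itemize}
This line is reduced but not coherent.

\begin{theorem}\label{thm:whitehead}
The \emph{hat} module of this diagram has a graded weighted extension that is not homotopy equivalent to $\CFAm=M(\beta)$, even as an ungraded module.
\end{theorem}
\begin{proof}
\emph{The extension.} Delete the three arcs that meet $y_1$ or $y_2$. In each lower square, join $x_1$ and $x_2$ on the left by an arc around $w$. The result is a reduced periodic line $\beta'$. It is embedded in the plane, although its image in the torus is not. For both lines, \eqref{eq:arc} gives $\gr(x_2)=\gr(x_1)\lambda^{-1}\gr(U)^{-1}$. So they have the same grading set, and the same gradings on their common generators.

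Let $K$ have generators $y_1,y_2$ and operations
\[
m=U[y_1\mid\ \mid y_2]+\sum U^{N-1}V^Nt^r\,[y_2\mid\vec a\mid y_1].
\]
The sum is over algebra disks with horizontal root, and $N\ge1$ is the number of squares. Then $mm=h$, and $d_\mu m=0$ because $d_\mu h=0$. The first term has bidegree $(-1,0)$ by \eqref{eq:arc}. So do the others, since $h$ has bidegree $(-2,0)$. Hence $M'=M(\beta')\oplus K$ is a graded module on $\beta$.

\emph{The hat modules.} We find the disks for $\beta$ that contribute to $D$ modulo $W$. Cut such a disk along the grid, as in Lemma~\ref{lem:D0}. One piece contains the $\alpha$-boundary, and it avoids $z$. The other pieces contain no corner of a square, and the outermost ones are bigons. The only regions without corners are the bigon under $y_1y_2$ and the two strips in a lower square. These form a single finger, in the order bigon, left strip, right strip, which opens into a region containing $z$. So the disk is either the inner side of one of the seven arcs, or the bigon followed by one or both strips. The resulting terms are
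\begin{gather*}
[x_1\mid\rho_1\mid y_4],\quad [x_2\mid\rho_1\mid y_3],\quad [y_4\mid\rho_2\mid x_3],\quad U[x_3\mid\rho_3\mid y_3],\\
U[x_1\mid\ \mid x_2],\quad U[y_4\mid\ \mid y_3],\quad U[y_1\mid\ \mid y_2],\\
U[x_1\mid\rho_3,\rho_2,\rho_1\mid y_1],\quad U[x_2\mid\rho_3,\rho_2,\rho_1\mid y_2].
\end{gather*}
For $\beta'$, the same argument gives five inner sides and one bigon followed by a strip. Together with $K$, these give exactly the first two rows.

Let $\eta=\pi[x_2\mid\rho_3,\rho_2,\rho_1\mid y_1]$, which has bidegree $(0,0)$. Modulo $W$, the sum $D'\eta+\eta D'$ is the third row, and $\eta^2=\eta D'\eta=0$. So $1+\eta$ conjugates $D'$ to $D$ modulo $W$. By Lemma~\ref{lem:koszul}(b), it lifts to an isomorphism of \emph{hat} modules. By Lemma~\ref{lem:standard}(a), $M'$ is isomorphic to an extension of the \emph{hat} module of $M(\beta)$.

\emph{The modules differ.} Take unweighted $U=0$ reductions and set $V=1$. We get $A_\infty$-modules over $B$ with $m_1=0$, so the rank of $m_2(\,\cdot\,,\rho_4)$ is a homotopy invariant. By Lemma~\ref{lem:D0}, this map has rank two on $M(\beta)$, where it sends $y_1$ to $x_1$ and $y_2$ to $x_2$. It vanishes on $M(\beta')$ by the same lemma, and on $K$ by definition.
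\end{proof}

\subsection{Manifolds with torus boundary}

Suppose that $w$ lies next to $z$, so that no arc is separating. Then $\beta$ is coherent, and its gradings lie in $G'$. A term of bidegree $(j,0)$ between generators graded by $G'$ has $k=l$. So our modules, isomorphisms, and homotopies are all defined over $\Alg_-$, whose variable is $UV$.

Let $Y$ be a bordered rational homology solid torus with a $\mathrm{spin}^c$ structure $\mathfrak s$. Say that a reduced line $\beta$ as above, with primitive period, \emph{represents} $(Y,\mathfrak s)$ if the following holds. The module $\CFAa(Y,\mathfrak s)$ has a graded model with the generators of $\beta$ as a homogeneous basis, whose operations on the sequences \eqref{eq:seven} are given by the inner sides of the arcs. In the language of \cite{HRW24,HRW22}, the invariant of $(Y,\mathfrak s)$ is then a single curve with trivial local system, and $\beta$ is an embedded lift of it.

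\begin{theorem}\label{thm:manifolds}
If $\beta$ represents $(Y,\mathfrak s)$, then the invariant $\CFAm(Y,\mathfrak s)$ of Lipshitz, Ozsv\'ath, and Thurston is homotopy equivalent to $M(\beta)$. This applies to the complement of any L-space knot in $S^3$, with any framing.
\end{theorem}
\begin{proof}
By \cite{LOT23}, $\CFAm(Y,\mathfrak s)$ is a unital weighted module over $\Alg_-$, finitely generated and free over the polynomial ring. It is graded by the same $G'$-set as $\CFAa(Y,\mathfrak s)$, which is its \emph{hat} module. By Remark~\ref{rmk:grading}, this is the grading set of $\beta$. The operations of $M(\beta)$ on the sequences \eqref{eq:seven} have $k=l=0$ in weight zero, so by Lemma~\ref{lem:D0} they are given by the inner sides of the arcs. Corollary~\ref{cor:homotopy} now gives the first statement.

The knot Floer complex of an L-space knot is a staircase \cite{OS05}. Its standard basis is homogeneous, and is both horizontally and vertically simplified. The curve is read from such a basis in \cite[Proposition~47]{HRW22}, which rests on \cite[Chapter~11]{LOT18}. Since the Alexander grading is strictly monotone along a staircase, the lift weaves monotonically along one column of punctures, and then crosses to the opposite end of the next column. It is therefore embedded, and its period is the longitude, which is primitive. A change of framing acts by a homeomorphism of the punctured plane, after which we remove bigons to make the line reduced.
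\end{proof}

Thus every weighted operation in a model for such a knot complement is a finite count of disks in the plane, whatever the Heegaard genus of the complement.

\end{document}
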